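\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Superconvergence to the free Bessel laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The truncated characters $\chi=u_{11}+\ldots+u_{mm}$ of the quantum reflection group $H_n^{s+}$ are known to converge in moments to the free Bessel laws. We show that for $m\geq m_0(s)$ the law of $\chi^s$ consists of an atom and of an analytic density on one interval, and that its total variation distance to $\pi_{st}$, where $t=m/n$, has exact order $(1-t)/n$. We also prove strong convergence, with optimal rate, and convergence of the Brown measures.
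\end{abstract}

\maketitle

\section*{Introduction}

This paper deals with the strength and the speed of the convergence in the quantum group model for the free Bessel laws.

These laws were constructed by Banica, Belinschi, Capitaine and Collins \cite{bbcc}. For $s\in\mathbb N$ and $t\in(0,1]$, the free Bessel law $\pi_{st}$ is the probability measure with the following $S$ transform:
$$S(z)=\frac{1}{(t+z)(1+z)^{s-1}}$$

Its moments are those of $\alpha^s$, where $\alpha=\sum_{r=1}^se^{2\pi ir/s}\alpha_r$, and the $\alpha_r$ are free, each with the free Poisson law of parameter $t/s$. The final theorem of \cite{bbcc}, Theorem 12.1, states that $\alpha$ is the limit in $*$-moments, as $n\to\infty$, of the truncated characters of the quantum reflection group $H_n^{s+}$:
$$\chi=u_{11}+\ldots+u_{mm},\qquad m=[tn]$$

The cases $s=1,2$ go back to \cite{bco}, \cite{bbc}, and other free wreath products are treated in \cite{lta}. These results rest on the Weingarten formula, one moment at a time, and so they do not control the norm, the atoms or the density at finite $n$.

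More is known for $O_n^+$. Banica, Collins and Zinn-Justin \cite{bcz} computed the law of a single coordinate, and obtained superconvergence in the sense of Bercovici and Voiculescu \cite{bvo}. Brannan \cite{bra} proved the strong convergence of the coordinates of $O_n^+,U_n^+$, without a rate, and asked for similar results for $S_n^+=H_n^{1+}$ and the other free easy quantum groups. We know of no such results for the truncated characters of $H_n^{s+}$, even at $s=1$.

From now on $t=m/n$. We strengthen the theorem of \cite{bbcc} in four ways:
\begin{enumerate}
\item Densities. For $m_0(s)\leq m<n$ the moments of $\chi^s$ are those of a real probability measure $\pi_{st}^n$. It consists of the atom $(1-t)\delta_0$ and of an analytic density on one interval, whose endpoints we find to first order (Theorem 6.2).

\item Total variation. In the same range, with $c,C>0$ depending only on $s$:
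$$c\,\frac{1-t}{n}\leq d_{TV}(\pi_{st}^n,\pi_{st})\leq C\,\frac{1-t}{n}$$
At $s=1,2$ the upper bound holds for all $m$. When $m/n$ converges in $(0,1)$ we find the exact constant, which is $1/\pi$ at $s=1$ (Theorems 7.1, 7.2).

\item Strong convergence. For $m\geq5$, the operator $\chi$ is within $30/\sqrt{mn}$, in norm, of an exact copy of $\alpha$. This holds jointly for disjoint blocks of indices, and the order is optimal (Theorem 2.2).

\item Brown measures. At $s\geq3$ the variable $\alpha$ is not normal. We prove that the Brown measure of $\chi$ converges to that of $\alpha$ (Theorem 8.1).
\end{enumerate}

Some condition on $m$ is needed in (1), because at $m=1$ there are two atoms. We do not compute $m_0$, and for $s\geq3$ and $m<m_0$ we do not decide whether the moments of $\chi^s$ come from a real measure.

The idea is to realize $\chi$ on a Fock space, where it acts essentially on the first few letters of a word. The resolvent is then found by a contraction argument. Several tools are borrowed. Our recursion for projections is a version of Wenzl's \cite{wen}, and their almost local nature is familiar from Vaes and Vergnioux \cite{vve}. The reduction of an infinite system of equations to a single one is in the spirit of Lalley \cite{lal}. The use of Markov's inequality comes from Chen, Garza-Vargas, Tropp and van Handel \cite{cgtv}, and the estimate of a length by Stokes' formula from Fryntov and Nazarov \cite{fna}.

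There are four parts:
\begin{enumerate}
\item In 1-2 we build the operator model, and prove the norm estimate.
\item In 3-5 we solve the resolvent equation, and estimate the $S$ transform.
\item In 6-7 we deduce the results on densities and total variation.
\item In 8 we treat the Brown measures.
\end{enumerate}

\section*{0. Notations}

We fix $s\in\mathbb N$, and we set $w=e^{2\pi i/s}$. Throughout, $n\geq4$, $1\leq m\leq n$, and:
$$t=\frac mn,\qquad\rho=\frac{1-t}{n},\qquad\omega=\frac{\sqrt t}{m}$$

The algebra $A_h^s(n)$ of $H_n^{s+}$ is generated by normal partial isometries $u_{ij}$, with $u,\bar u$ unitary and $u_{ij}^s=u_{ij}u_{ij}^*$. We let it act on $L^2=L^2(\tau)$, where $\tau$ is the Haar trace. Exponents of $u_{ij}$ are read in $\mathbb Z_s$, with $u_{ij}^0=u_{ij}u_{ij}^*$. Besides Peter-Weyl theory \cite{wor}, we use the following facts.
\begin{enumerate}
\item The matrices $u_r=(u_{ij}^r)$ are corepresentations. For a word $y=r_1\ldots r_k$ over $\mathbb Z_s$ put $u_y=u_{r_1}\otimes\ldots\otimes u_{r_k}$. Then $Hom(u_y,u_{y'})$ is spanned by the maps $T_p$, with $p$ a noncrossing partition in which each block has the same sum of upper and of lower letters \cite{bve}.

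\item We have $\tau(\chi^k)=\sum_{p,q}W_{kn}(p,q)m^{|p\vee q|}$. Here $p,q$ are noncrossing partitions of $k$ points with block sizes divisible by $s$, and $W_{kn}$ is the inverse of $(n^{|p\vee q|})$. At $m=n$ the $*$-moments of $\chi$ are exactly those of $\alpha$. See \cite{bbcc}, section 12.
\end{enumerate}

By (2), the moment $\tau(\chi^k)$ is real, vanishes unless $s|k$, and for $n$ fixed is a polynomial in $t$ of degree at most $k$. Also, $\tau(\chi^s)=t$.

We write $\psi_-<0<\psi_+$ for the roots of $s\psi^2+(s-1)t\psi-t$, and we set:
$$Z_0(\psi)=\frac{(t+\psi)(1+\psi)^s}{\psi},\qquad K_\pm=Z_0(\psi_\pm)$$

Since $\sqrt t/s\leq|\psi_\pm|\leq\sqrt t$, we have $K_\pm=1+O(\sqrt t)$. Finally, $d_{TV}(\nu,\nu')=\|\nu-\nu'\|/2$.

\section{The operator model}

We begin by writing $\chi$ in the Peter-Weyl basis. Let $H=\mathbb C^n$. On $H^{\otimes k}$ we denote by $\epsilon_i$ the matrix unit $e_{ii}$, and by $J$ the all-one matrix, both acting on the first leg. They are $0$ when $k=0$.

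For $y=r_1\ldots r_k$, let $V_y\subset H^{\otimes k}$ consist of the functions $f(i_1,\ldots,i_k)$ which vanish when two consecutive indices agree, and which have zero sum over $i_a$ whenever $r_a=0$. We put:
$$d_y=\dim V_y,\qquad V_y^i=V_y\cap\ker\epsilon_i,\qquad V_y^+=\bigoplus_{i=1}^ne_i\otimes V_y^i$$

The projections onto $V_y,V_y^i,V_y^+$ are denoted $p_y,q_y^i,p_y^+$. They are real matrices. We also define numbers by $\beta_\emptyset=n$, $\gamma_\emptyset=1$ and:
$$\gamma_{ry}=1-\delta_{r0}\beta_y^{-1},\qquad\beta_{ry}=n-\gamma_{ry}^{-1}$$

By induction, $n-2\leq\beta_y\leq n$ and $1/2\leq\gamma_y\leq1$.

\begin{lemma}
The following hold.
\begin{enumerate}
\item $q_y^i=p_y-\gamma_y^{-1}p_y\epsilon_ip_y$, and $\sum_{i=1}^nq_y^i=\beta_yp_y$.
\item $p_{ry}=p_y^+-\delta_{r0}\beta_y^{-1}p_y^+Jp_y^+$.
\item $\epsilon_ip_{ry}\epsilon_i=\gamma_{ry}\,e_{ii}\otimes q_y^i$, and $d_{ry}=\gamma_{ry}\beta_yd_y$.
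\item The $V_y$ form a complete family of inequivalent irreducible corepresentations.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) is clear for the empty word. If it holds for $y$, then
$$\iota f=\beta_y^{-1/2}\sum_ie_i\otimes q_y^if$$
is an isometry $V_y\to V_y^+$, whose adjoint is a multiple of the summation over the first index. Thus $V_{0y}=V_y^+\ominus\iota V_y$, while $V_{ry}=V_y^+$ for $r\neq0$. This is (2). Taking diagonal blocks, and then the trace, gives (3). By (3), the operator $\gamma_{ry}^{-1}p_{ry}\epsilon_ip_{ry}$ is the projection onto $V_{ry}\ominus V_{ry}^i$, and (1) follows for $ry$.

The space $V_y$ is the common kernel of intertwiners from $u_y$ to shorter words. So it is invariant, as is $V_y^+$ under each $u_{ry}$, and by induction the coefficients of the $V_y$ span the polynomial algebra. A noncrossing partition $p$ other than the identity has, on one of its rows, a singleton or two neighbors in the same block. In that case $p_{y'}T_pp_y=0$. Since $d_y>0$ by (3), we obtain (4).
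\end{proof}

Consider now the following spaces, with their Hilbert-Schmidt norms:
$$\mathcal H=\bigoplus_yB(V_y),\qquad\mathcal O=\bigoplus_{ry}\bigoplus_{i\leq m}e_{ii}\otimes B(V_y^i)$$

Let $\Omega\in\mathcal H$ be the unit vector of the empty word. On $\mathcal O$, let $\Lambda$ be the unitary which changes the label $ry$ into $(r+1)y$, and $\Pi$ the projection onto the labels $0y$. We define $A:\mathcal H\to\mathcal O$ and $B:\mathcal O\to\mathcal H$ as follows, for $T$ of label $y$ and $S$ of label $ry$. The labels of $AT$ and $BS$ are $0y$ and $ry$:
$$AT=\beta_y^{-1/2}\sum_{i\leq m}e_{ii}\otimes q_y^iTq_y^i,\qquad BS=\gamma_{ry}^{-1/2}p_{ry}Sp_{ry}$$

\begin{theorem}
There is an identification $L^2=\mathcal H$, with $1=\Omega$, under which $\chi=W^*\Lambda W$, where $W=A+B^*$.
\end{theorem}

\begin{proof}
Put $u_y(T)=\sum T_{ij}(u_y)_{ij}$. By Schur orthogonality, $T\mapsto\sqrt{d_y}\,u_y(T)$ identifies $\mathcal H$ with $L^2$. We will use twice the following remark. If $\iota_a\in Hom(v_a,u_y)$ are real isometries with orthogonal ranges, whose sum supports $T$, then $u_y(T)=\sum_av_a(\iota_a^*T\iota_a)$.

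First, for $S\in B(V_y^i)$, the decomposition of $V_y^+$ found above gives:
$$u_{ii}^r\,u_y(S)=u_{ry}\big(p_{ry}(e_{ii}\otimes S)p_{ry}\big)+\delta_{r0}\beta_y^{-1}u_y(S)$$

The first term on the right is orthogonal to every $u_{y'}(S')$ with $S'\in B(V_{y'}^i)$, because $\epsilon_iS'=0$. Hence:
$$\langle u_{ii}^ru_y(S),u_{ii}^{r'}u_{y'}(S')\rangle=\langle u_{ii}^{r-r'}u_y(S),u_{y'}(S')\rangle=\delta_{rr'}\delta_{yy'}\frac{\langle S,S'\rangle}{\beta_yd_y}$$

So we embed $\mathcal O$ isometrically into $\bigoplus_{i\leq m}u_{ii}^0L^2$, by sending $e_{ii}\otimes S$, of label $ry$, to the vector $\sqrt{\beta_yd_y}\,u_{ii}^ru_y(S)$ of the $i$-th summand. Then $\Lambda$ is the multiplication by $u_{ii}$ on that summand.

Second, by Lemma 1.1 the map $e_j\otimes f\mapsto\gamma_{ry}^{-1/2}e_j\otimes p_{ry}(e_j\otimes f)$ is an isometry from $V_y^+$ onto $(H\otimes V_{ry})\ominus V_{ry}^+$. It intertwines $u_{ry}$ and $u_{0ry}$. Thus for $T\in B(V_{ry})$, with diagonal blocks $T_{ii}\in B(V_y^i)$, we have:
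$$u_{ii}^0\,u_{ry}(T)=u_{ii}^0\,u_{ry}(q_{ry}^iTq_{ry}^i)+\gamma_{ry}^{-1}u_{ii}^r\,u_y(T_{ii})$$

Since $d_{ry}=\gamma_{ry}\beta_yd_y$, this says that the map $W\xi=(u_{ii}^0\xi)_{i\leq m}$ takes values in $\mathcal O$ and equals $A+B^*$. On $\Omega$ this is immediate. The formula $\chi=W^*\Lambda W$ follows.
\end{proof}

\section{Norm estimates}

The operators $A/\sqrt t$ and $B$ are close to isometries. We show here that replacing them by true isometries produces exact free Poisson variables.

\begin{lemma}
Consider a graded Hilbert space, with a unit vector $\Omega$ of degree $0$. Let $P_c$ be finitely many pairwise orthogonal projections with $P_c\Omega=0$, and let $\ell_c=P_c\ell_c$ be isometries raising the degree by $1$. For $t_c>0$ set:
$$\tilde\alpha_c=P_c+\sqrt{t_c}\,(\ell_c+\ell_c^*)+t_c$$
Then $\Omega$ gives a faithful trace on $C^*(1,\tilde\alpha_c)$, for which the $\tilde\alpha_c$ are free, and free Poisson of parameters $t_c$.
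\end{lemma}

\begin{proof}
When the space is the full Fock space of the $\ell_c$ and $P_c=\ell_c\ell_c^*$, this is the usual Fock model \cite{nsp}. The trace is faithful there because the vacuum is cyclic.

In general, the projections $P_c-\ell_c\ell_c^*$ are pairwise orthogonal, and their ranges lie in $\bigcap\ker\ell_c^*$. By the Wold decomposition, the space is a direct sum of Fock spaces, each built on a vector which is killed by all the $P_c$, or fixed by one of them. Those of the first kind, which include the one built on $\Omega$, are copies of the usual model.

It remains to see that those of the second kind carry representations of the same $C^*$-algebra. Take the usual model with two variables of parameter $t_c/2$ for each $c$, and add these two by two. The sums have the required joint law, for a faithful trace. They also have the form in the statement, with $\ell_c=(\ell_{c1}+\ell_{c2})/\sqrt2$ and $P_c=\ell_{c1}\ell_{c1}^*+\ell_{c2}\ell_{c2}^*$. The vector $(\ell_{c1}-\ell_{c2})\Omega$ generates a summand of the second kind, as needed.
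\end{proof}

\begin{theorem}
Let $I_1,\ldots,I_p\subset\{1,\ldots,n\}$ be disjoint, with $m_a=|I_a|\geq5$. Let $\alpha_{ar}$, with $r\in\mathbb Z_s$, be free variables, free Poisson of parameters $m_a/(sn)$, with respect to a faithful trace. There is a faithful representation $\Phi$ of $C^*(1,\alpha_{ar})$ on $L^2$, in which the vector $1$ implements the trace, such that for every $a$:
$$\Big\|\sum_{i\in I_a}u_{ii}-\Phi\Big(\sum_rw^r\alpha_{ar}\Big)\Big\|\leq\frac{30}{\sqrt{m_an}}$$
\end{theorem}

\begin{proof}
We may assume that $\bigcup I_a=\{1,\ldots,m\}$. Let $1_a$ be the projection of $\mathcal O$ onto the indices in $I_a$, and put $A_a=1_aA$, $t_a=m_a/n$. The sum over $I_a$ is $W_a^*\Lambda W_a$, where $W_a=A_a+1_aB^*$.

For $T\in B(V_y)$ and $r^i=p_y-q_y^i$ we have $\sum_ir^i\leq2$, and:
$$\|T\|^2-\|r^iT\|^2-\|Tr^i\|^2\leq\|q_y^iTq_y^i\|^2\leq\|T\|^2$$

Thus $(m_a-4)/n\leq A_a^*A_a\leq m_a/(n-2)$, and so $\|A_a^*A_a-t_a\|\leq4/n$.

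The operator $B$ is isometric on the labels $ry$ with $r\neq0$. For $S$ of label $0y$, which is block diagonal, we have $\|\iota^*S\|^2=\|S\iota\|^2=\beta_y^{-1}\|S\|^2$. Hence $\|p_{0y}Sp_{0y}\|^2/\|S\|^2$ lies between $1-2\beta_y^{-1}$ and $1-\beta_y^{-1}$. This gives $1-(n-3)^{-1}\leq B^*B\leq1$.

So the polar parts $\tilde A_a,\tilde B$ are isometries, and $\tilde W_a=\sqrt{t_a}\tilde A_a+1_a\tilde B^*$ satisfies:
$$\|W_a-\tilde W_a\|\leq\frac{4}{n\sqrt{t_a}}+\frac1{n-3}\leq\frac{6.5}{\sqrt{m_an}}$$

Since $\|W_a\|\leq1+\sqrt2$ and $\|\tilde W_a\|\leq2$, the operator $\tilde W_a^*\Lambda\tilde W_a$ is within the stated distance of $W_a^*\Lambda W_a$. Write $\Lambda=\sum w^rE_r$ for the spectral decomposition. We have $\Pi E_r\Pi=\Pi/s$, and $\Pi\tilde A_a=\tilde A_a$. Therefore Lemma 2.1 applies to:
$$\ell_{ar}=\sqrt s\,\tilde BE_r\tilde A_a,\qquad P_{ar}=\tilde BE_r1_a\tilde B^*,\qquad\tilde\alpha_{ar}=\tilde W_a^*E_r\tilde W_a$$

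We take $\Phi(\alpha_{ar})=\tilde\alpha_{ar}$.
\end{proof}

Assume that the $m_a/n$ are bounded below. Then any fixed $*$-polynomial with matrix coefficients in these truncated characters has the same norm as its free model, up to $O(1/n)$. For a self-adjoint polynomial the two spectra are at Hausdorff distance $O(1/n)$. Theorem 6.2 will show that the order $1/\sqrt{mn}$ cannot be improved.

\section{Local operators}

Norm estimates do not control densities. For that purpose we use the fact that $A,B$ depend very little on the distant legs.

We embed $\mathcal H$ and $\mathcal O$ into a full Fock space, the factors $\ell^2(\mathbb Z_s)$ recording the label:
$$F=\bigoplus_{k\geq0}E^{\otimes k},\qquad E=\ell^2(\mathbb Z_s)\otimes M_n(\mathbb C)$$

Let $\mathsf e_i,\mathsf J$ be the left multiplications by $\epsilon_i,J$. A prime denotes the conjugate by matrix transposition, so that $\mathsf e_i',\mathsf J'$ are right multiplications. We put:
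$$Q=\sum_{i\leq m}\mathsf e_i\mathsf e_i',\qquad\ell T=m^{-1/2}\,\delta_0\otimes\sum_{i\leq m}e_{ii}\otimes T$$

Then $\mathcal O\subset QF$. The operators $\Lambda,\Pi$ extend to $QF$ and to $F$ respectively, by acting on the first letter. We regard $\beta,\gamma$ as diagonal operators on $F$. For $x$ acting on $F$, let $\sigma(x)$ be $1\otimes x$ on $E\otimes F$, and $0$ on $\Omega$.

\begin{definition}
Fix $\lambda\geq1$. A degree preserving operator $x$ is $j$-local, where $j\geq1$, if there is $x_j\in B(E^{\otimes j})$ with $x=x_j\otimes1$ in all degrees $k\geq j$. We let $\mathcal A$ be the space of operators for which the norm
$$\|x\|_\lambda=\inf\Big\{\sum_{j\geq1}\lambda^{j-1}\|x^{(j)}\|\ \Big|\ x=\sum_{j\geq1}x^{(j)},\ x^{(j)}\ \text{is $j$-local}\Big\}$$
is finite. For $x\in\mathcal A$ we write $x\Omega=x_\Omega\Omega$, and $x^\circ=x-x_\Omega$.
\end{definition}

This is a unital Banach algebra, and $\|x\|\leq\|x\|_\lambda$. If $x$ is $j$-local then $\sigma(x)$ is $(j+1)$-local, while $\ell^*x\ell$ is $(j-1)$-local, and is a scalar at $j=1$. Thus:
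\begin{equation}\label{shift}
\|\sigma(x)\|_\lambda\leq\lambda\|x\|_\lambda,\quad\|\ell^*x\ell\|_\lambda\leq\|x\|_\lambda,\quad\|(\ell^*x\ell)^\circ\|_\lambda\leq\frac2\lambda\|x\|_\lambda
\end{equation}

From now on $O(\cdot)$ refers to the norm of $\mathcal A$, with constants depending only on $s,\lambda$, and $m$ is large in terms of $s,\lambda$.

With $b=\Pi\sigma(\beta^{-1})$ and $\mathsf D=\sum_{i=1}^n\mathsf e_i\sigma(\mathsf e_i)$, we define two left multiplication operators, by recursion on the degree:
$$\mathsf P^+=1-\sigma(\gamma^{-1}\mathsf P)\mathsf D,\qquad\mathsf P=1-b\,\mathsf P^+\mathsf J$$

By Lemma 1.1 (1,2) and induction, on the label $ry$ the matrix of $\mathsf P^+$ agrees with $p_y^+$ on $H\otimes V_y$, and that of $\mathsf P$ agrees with $p_{ry}$ on $V_y^+$. Also, $\mathsf P^+$ commutes with all the $\mathsf e_i,\mathsf e_i'$. So the operators $A,A^*,B,B^*$ of section 1 are restrictions of the following ones, acting between $F$ and $QF$:
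$$A=\sqrt m\,\mathsf P^+\mathsf P^{+\prime}\ell\beta^{-1/2},\quad A^\dagger=\sqrt m\,\beta^{-1/2}\ell^*,\quad B=\gamma^{-1/2}\mathsf P\mathsf P'Q,\quad B^\dagger=\gamma^{-1/2}Q$$

\begin{proposition}
We have the following estimates in $\mathcal A$.
\begin{enumerate}
\item $A^\dagger xA=t\ell^*x\ell+O(tm^{-1/2}\|x\|_\lambda)$, for any $x\in\mathcal A$.
\item $B=Q+O(n^{-1/2})$, and $B^\dagger=Q+O(1/n)$.
\item $A^\dagger A=t+O(1/n)$, $(A^\dagger A)_\Omega=t$, and $A^\dagger AQ=(t-\rho)Q+O(n^{-3/2})$.
\item $B^\dagger B-Q$ is $O(1/n)$ and supported by $\Pi$. Its compression by $\ell$ is $-\rho+O(n^{-1}m^{-1/2})$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $\gamma=1-b$, and so $\beta=n-\sigma(1)(1-\Pi\sigma(\beta^{-1}))^{-1}$. This equation determines $\beta$ degree by degree, and its right side is a contraction of the ball $\|\beta-n\|_\lambda\leq2$. Therefore:
$$\beta=n-\sigma(1)+O(1/n),\qquad b=\Pi/n+O(n^{-2})$$

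Eliminating $\mathsf P$ gives a linear equation, which again has a unique solution:
$$\mathsf P^+=1-\sigma(\gamma^{-1})\mathsf D+\sigma(\gamma^{-1}b\,\mathsf P^+)\,\sigma(\mathsf J)\mathsf D$$

The operator $\sigma(\mathsf J)\mathsf D$ is $2$-local, of norm $\sqrt n$. So the linear part has norm $O(n^{-1/2})$ on $\mathcal A$, and $\mathsf P^+=O(1)$. Since $\|\mathsf J\|=n$, we get $\mathsf P=O(1)$ too. Next, from $\|\mathsf D\ell\|\leq m^{-1/2}$ and $\|\mathsf JQ\|=\sqrt n$ we obtain:
$$\mathsf P^+\ell\ell^*=\ell\ell^*+O(m^{-1/2}),\qquad\mathsf PQ=Q+O(n^{-1/2})$$

The same holds with primes. This proves (1) and (2). With $\mathsf e=\sum_{i\leq m}\mathsf e_i$, we have:
\begin{align*}
A^\dagger A&=\beta^{-1}\sum_{i\leq m}(1-\gamma^{-1}\mathsf P\mathsf e_i)(1-\gamma^{-1}\mathsf P'\mathsf e_i')\\
&=\beta^{-1}\big(m-\gamma^{-1}\mathsf P\mathsf e-\gamma^{-1}\mathsf P'\mathsf e'+\gamma^{-2}\mathsf P\mathsf P'Q\big)
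\end{align*}

This is $t+O(1/n)$, and equals $t$ on $\Omega$. Its product with $Q$ is $\frac{m-1}{n-1}Q+O(n^{-3/2})$, which gives (3). Finally, from $Q\mathsf JQ=Q$ and $\Pi Q\mathsf J\mathsf J'Q=m\ell\ell^*$ we get:
$$B^\dagger B=\gamma^{-1}\big(Q-b(\mathsf P^++\mathsf P^{+\prime})Q+mb^2\,\mathsf P^+\mathsf P^{+\prime}\ell\ell^*\big)$$

The compression of this by $\ell$ is $(1+\frac1n)(1-\frac2n+\frac tn)+O(n^{-1}m^{-1/2})$, and (4) follows.
\end{proof}

\section{The resolvent equation}

In view of section 8 we allow matrix coefficients, of size $d\leq2$. Everything is tensored with $\mathbb C^d$, so that $x_\Omega\in M_d(\mathbb C)$, and the above estimates remain valid.

Fix $R\geq1$, and take $\lambda=400R^4$. Our data are $g\in M_d(\mathbb C)$, and an operator $Y_0$ on $\mathbb C^d\otimes QF$ which acts only on $\mathbb C^d$ and on the first letter of the label. We assume:
$$\|g\|<R,\qquad\|Y_0\|<R/\sqrt t$$

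We look for $G=g+h\in\mathcal A$ such that:
\begin{equation}\label{system}
\Delta=B^\dagger GB-gQ,\quad Y=(1-Y_0\Delta)^{-1}Y_0,\quad G=\big(1-g(A^\dagger YA)^\circ\big)^{-1}g
\end{equation}

\begin{theorem}
For $m$ large, \eqref{system} has a solution with $h=O(\omega)$, holomorphic in $(g,Y_0)$. The matrix $\Sigma=(A^\dagger YA)_\Omega$ satisfies $\Sigma=t\ell^*Y_0\ell+O(\omega)$.
\end{theorem}

\begin{proof}
Note that $1/n\leq\omega$ and $\omega/\sqrt t=1/m$. On any ball $\|h\|_\lambda\leq C_1\omega$ we have $\Delta=O(\omega)$, hence $Y_0\Delta=O(1/m)$. So for $m$ large $Y=Y(h)$ is defined, and $\|Y\|_\lambda\leq2R/\sqrt t$. Since $A=\Pi A$ and $A^\dagger=A^\dagger\Pi$, we have $A^\dagger Y_0A=(\ell^*Y_0\ell)A^\dagger A$. Thus, by Proposition 3.2:
$$A^\dagger YA=(\ell^*Y_0\ell)A^\dagger A+O(\omega)=t\ell^*Y_0\ell+O(\omega)$$

In particular $x(h)=(A^\dagger YA)^\circ$ is $O(\omega)$. Now \eqref{shift} and Proposition 3.2 (1) give $\|(A^\dagger xA)^\circ\|_\lambda\leq3t\|x\|_\lambda/\lambda$ for any $x\in\mathcal A$. We apply this to:
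$$Y(h)-Y(h')=Y(h)B^\dagger(h-h')BY(h')$$

As $\|B\|_\lambda,\|B^\dagger\|_\lambda\leq2$, the map $x(h)$ is Lipschitz with constant $48R^2/\lambda$. So $h\mapsto(1-gx(h))^{-1}g-g$ is Lipschitz with constant $192R^4/\lambda<1/2$. Its value at $0$ is $O(\omega)$, independently of $C_1$, and hence it preserves the ball for a suitable $C_1$. The fixed point is a uniform limit of holomorphic iterates.
\end{proof}

This solution computes the resolvent, in the following sense.

\begin{proposition}
Assume that $g,Y_0$ are invertible, with $\|g\|\,\|Y_0\|$ small enough. Put $\mathbf z=g^{-1}+\Sigma$ and $\Theta=g+Y_0^{-1}$. Then:
\begin{enumerate}
\item $({\rm id}\otimes\tau)(\mathbf z-W^*\Theta^{-1}W)^{-1}=g$.
\item The operators $(\Theta-W\mathbf z^{-1}W^*)^{-1}$ and $Y+YAGA^\dagger Y$ have the same compression to $\mathbb C^d\otimes QE$.
\end{enumerate}
\end{proposition}

\begin{proof}
The equations read $G^{-1}=\mathbf z-A^\dagger YA$ and $Y^{-1}=\Theta-B^\dagger GB$. On $F\oplus QF$, consider:
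$$\mathbb G=\begin{pmatrix}G&0\\0&Y\end{pmatrix},\qquad N=\begin{pmatrix}0&B\\A&0\end{pmatrix},\qquad N^\dagger=\begin{pmatrix}0&A^\dagger\\B^\dagger&0\end{pmatrix}$$

We then have a factorization:
$$\begin{pmatrix}\mathbf z&0\\0&\Theta\end{pmatrix}-N-N^\dagger=(1-N^\dagger\mathbb G)\,\mathbb G^{-1}(1-\mathbb GN)$$

The squares of $\mathbb GN$ and $N^\dagger\mathbb G$ are small, so the inverse is $\sum_{j,k\geq0}(\mathbb GN)^j\mathbb G(N^\dagger\mathbb G)^k$. Give level $2k$ to the degree $k$ part of $F$, and level $2k-1$ to that of $QF$. Then $N$ raises the level by one, and $N^\dagger$ lowers it by one. So the diagonal blocks of the inverse at levels $0$ and $1$ are $G_\Omega=g$ and $Y+YAGA^\dagger Y$.

On the other hand, $\|\mathbf z^{-1}\|\,\|\Theta^{-1}\|$ is small, so the inverse is also a Neumann series in $N+N^\dagger$. This series preserves $\mathcal H\oplus\mathcal O$, which contains the levels $0,1$, and on which $N+N^\dagger$ has entries $W,W^*$. The two Schur complement formulae give the result.
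\end{proof}

\section{The $S$ transform}

We apply the above with $d=1$, $g=1$ and $Y_0=(\zeta\Lambda^{-1}-1)^{-1}$. We have:
\begin{equation}\label{mu}
\ell^*Y_0\ell=\frac1{\zeta^s-1}=:\mu,\qquad\ell^*Y_0^2\ell=(s-1)\mu+s\mu^2
\end{equation}

Indeed, these are the value and the derivative at $x=1$ of the function $s^{-1}\sum_r(\zeta w^r-x)^{-1}=x^{s-1}/(\zeta^s-x^s)$. We let $\zeta$ vary in the domain $|\mu|<10/\sqrt t$ of the Riemann sphere, which is connected and contains $0,\infty$. There $\|Y_0\|=\max_r|\zeta-w^r|^{-1}<R/\sqrt t$, for some $R=R(s)>1$. We write $\psi=\Sigma$.

\begin{proposition}
The function $\psi$ is holomorphic in $\mu$, for $|\mu|<10/\sqrt t$, and:
\begin{enumerate}
\item For $\zeta$ large and $z=\zeta(1+\psi)$ we have $\psi=\sum_{k\geq1}\tau(\chi^k)z^{-k}$.
\item $\psi=t\mu+O(\mu^2)$ as $\mu\to0$, and $\psi=-t$ at $\mu=-1$.
\item $\psi=t\mu-st\rho\mu^2(1+\mu)+O(\omega m^{-1/2})$.
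\end{enumerate}
\end{proposition}

\begin{proof}
(1) Here $\mathbf z=1+\psi$ and $\Theta=\zeta\Lambda^{-1}$, so Proposition 4.2 (1) reads $\tau((z-\chi)^{-1})=1/\zeta$. This is the assertion. Equivalently, $\psi=\sum_k\kappa_k\zeta^{-k}$, where the $\kappa_k$ are the free cumulants of $\chi$. They vanish unless $s|k$, so $\psi$ is a function of $\mu$.

(2) The first claim follows from $\kappa_s=t$. For the second, let $\xi_i\in\mathcal O$ be the vector $u_{ii}^0$ of the $i$-th summand, which lies in $QE$. By traciality, for $k\geq1$:
$$\sum_{i\leq m}\langle(\Lambda WW^*)^k\xi_i,\xi_i\rangle=\sum_{i\leq m}\tau(u_{ii}\chi^{k-1}u_{ii}^0)=\tau(\chi^k)$$

At $k=0$ the left side equals $t$. So Proposition 4.2 (2) gives, for $\zeta$ large:
$$t+\psi=\zeta\sum_{i\leq m}\langle(Y+YAGA^\dagger Y)\Lambda^{-1}\xi_i,\xi_i\rangle$$

This identity continues analytically to $\zeta=0$, which is the point $\mu=-1$.

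(3) We write $\equiv$ for equality modulo $O(\omega m^{-1/2})$. We have $Y=Y_0+Y_0\Delta Y_0+O(t^{-3/2}\omega^2)$, and $\Delta\equiv(B^\dagger B-Q)+QhQ$. Since $\Pi Y_0\ell=\mu\ell$ and $\ell^*Y_0\Pi=\mu\ell^*$, Proposition 3.2 (1,4) yields:
\begin{equation}\label{first}
A^\dagger YA\equiv\mu A^\dagger A-t\rho\mu^2+t\ell^*Y_0hY_0\ell
\end{equation}

Also, $h\equiv(A^\dagger YA)^\circ$. Put $h_1=QhQ+\rho\mu Q$. By Proposition 3.2 (3), and because the operation $\circ$ kills the scalar $\ell^*Y_0^2\ell$, we get:
$$h_1\equiv tQ(\ell^*Y_0h_1Y_0\ell)^\circ Q$$

By \eqref{shift} the right side has norm at most $\|h_1\|_\lambda/2$, so $h_1\equiv0$. We can therefore replace $h$ by $-\rho\mu$ in \eqref{first}. Evaluating at $\Omega$ and using \eqref{mu} gives (3).
\end{proof}

The next step is to gain a factor $1-t$ in the error term, and to invert $\psi$.

\begin{theorem}
For $m\geq m_0(s)$, the moment sequence of $\chi^s$ has the $S$ transform
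$$S(\psi)=\frac{e^{-\varepsilon(\psi)}}{(t+\psi)(1+\psi)^{s-1}}$$
where $\varepsilon$ is holomorphic for $|\psi|<5\sqrt t$, real on the real axis, and satisfies there:
$$\varepsilon(\psi)=-\frac{s(1-t)}{m}\,\psi\,\big(1+O(m^{-1/2})\big)$$
\end{theorem}

\begin{proof}
{\bf Step 1.} Let $\Psi=\psi-t\mu+st\rho\mu^2(1+\mu)$. We claim that for $|\mu|\leq6/\sqrt t$:
$$\Psi=O\big((1-t)\omega m^{-1/2}\big)$$

For $t\leq1/2$ this is Proposition 5.1 (3). For the other values we fix $n$, and write $\Psi=\sum_kc_k(t)\mu^k$. Since $\zeta^{-s}=\mu/(1+\mu)$, the coefficient $c_k$ is a polynomial in $t$ of degree at most $sk$. It vanishes at $t=1$, where all the $\kappa_{sk}$ equal $1$, and so $\psi=\mu$. By Cauchy's estimate, $|c_k|\leq M_k=O(n^{-3/2})10^{-k}$ at all the points $j/n\in[1/2,1]$. We deduce that at these points:
$$|c_k(t)|\leq8(sk)^2M_k(1-t)$$

Indeed, if $8(sk)^2\geq n$ this is clear, because $t=1$ or $1-t\geq1/n$. Otherwise we use Markov's inequality $\|c_k'\|\leq4(sk)^2\|c_k\|$, for the sup norm on $[1/2,1]$. Every point is within $1/n$ of some $j/n$ in this interval, so $\|c_k\|\leq M_k+\|c_k\|/2$. Thus $\|c_k'\|\leq8(sk)^2M_k$, as required. The claim follows by summation, since $6\sqrt2<10$.

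{\bf Step 2.} By Proposition 5.1 (2) there is a holomorphic $\theta(\mu)$ such that:
$$\psi=t\mu\big(1+\mu(1+\mu)\theta\big),\qquad t+\psi=t(1+\mu)(1+\mu^2\theta)$$

Step 1 and the maximum principle on $|\mu|\leq6/\sqrt t$ give $\theta=-s\rho(1+O(m^{-1/2}))$. In particular $\mu\theta$ and $\mu^2\theta$ are $O(1/m)$. By Rouch\'e's theorem $\mu$ is a holomorphic function of $\psi$ for $|\psi|<5\sqrt t$, with $t\mu=\psi(1+O(1/m))$. Now:
$$z^s=\frac{1+\mu}{\mu}(1+\psi)^s=Z_0(\psi)e^{\varepsilon},\qquad e^\varepsilon=1+\frac{\mu\theta}{1+\mu^2\theta}$$

This gives the estimate for $\varepsilon$. By Proposition 5.1 (1) we have $S=(1+\psi)/(\psi z^s)$. Finally, $\varepsilon$ is real because the moments are.
\end{proof}

\section{Supports, atoms, densities}

We now turn Theorem 5.2 into a description of the law. We assume $m_0\leq m<n$, and we enlarge $m_0$ when needed. For $a\in[0,1]$ put $Z_a=Z_0e^{a\varepsilon}$. Thus $Z_0$ corresponds to $\pi_{st}$, and $Z_1$ to $\chi^s$. On the upper half $\mathbb D$ of the disc $|\psi|<4\sqrt t$ we use the principal branches:
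$$L=\log Z_a=\log(t+\psi)-\log\psi+s\log(1+\psi)+a\varepsilon$$

\begin{proposition}
The following hold, uniformly in $t$ and $a$.
\begin{enumerate}
\item $L'$ has two zeros in the disc, $\psi_\pm^a=\psi_\pm(1+O(1/m))$. They are simple and real, and $-1<\psi_-^a<-t$.
\item The set $\{\im L=0\}\subset\mathbb D$ is an analytic arc $\Gamma_a$, joining $\psi_+^a$ to $\psi_-^a$.
\item $Z_a$ maps the region $U$ under $\Gamma_a$ conformally onto the lower half-plane, and maps $\Gamma_a$ onto an interval $(K_-^a,K_+^a)$, where $K_\pm^a=Z_a(\psi_\pm^a)>0$.
\item The length of $\Gamma_a$ is $O(\sqrt t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $\varepsilon'=O(1/m)$ for $|\psi|\leq4.5\sqrt t$, and:
$$L'=\frac{\phi(\psi)}{\psi(t+\psi)(1+\psi)},\qquad\phi=s\psi^2+(s-1)t\psi-t+a\psi(t+\psi)(1+\psi)\varepsilon'$$

In the variable $v=\psi/\sqrt t$, the function $\phi/t$ equals $sv^2+(s-1)\sqrt t\,v-1+O(1/m)$. The roots of this quadratic have opposite signs, and moduli in $[1/s,1]$. So by Rouch\'e's theorem $\phi=(\psi-\psi_+^a)(\psi-\psi_-^a)q$, with $\psi_\pm^a$ real and close to $\psi_\pm$. Here $q=s+O(1/m)$ and $q'=O(t^{-1/2})$ on the disc. The position of $\psi_-^a$ follows from $\phi(-t)=t^2-t<0$ and, when $-1$ is in the disc, from $\phi(-1)=s(1-t)>0$.

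(2) With $y=\im\psi>0$ we have:
$$\frac{\im L}{y}=s\int_1^\infty\frac{dx}{|\psi+x|^2}-\int_0^t\frac{dx}{|\psi+x|^2}+O(1/m)$$

The first integral is at least $1/(1+|\psi|)\geq1/5$. The second is less than $\pi/y$, and is at most $1/8$ near the semicircle. So $\im L>-\pi$ on $\mathbb D$, and $\im L>0$ near the semicircle. Near $0,-t,-1$ the function $\im L$ is given, up to a bounded multiple of $y$, by:
$$-\arg\psi,\qquad\arg(t+\psi)-\pi,\qquad s\arg(1+\psi)$$

So it does not vanish in $\mathbb D$ near these points. At the other real points $L$ is holomorphic, with $\im L$ locally constant on the axis. Hence the zero set can reach the boundary of $\mathbb D$ only at $\psi_\pm^a$, where it has exactly one branch. Since $L'\neq0$ in $\mathbb D$, this set is a smooth curve along which $\re L$ is strictly monotone, so it contains no loop. This proves (2).

(3) By the above, $U=\{\im L<0\}$, and $L$ is a proper map from $U$ to the strip $-\pi<\im L<0$. We have $\re L\to+\infty$ only at $0$, where $Z_a$ has a simple pole, so the degree is one. The assertion about $\Gamma_a$ follows from the boundary correspondence.

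(4) On $\Gamma_a$ the form $L'd\psi$ is real, of constant sign. So the length is the modulus of $\int_{\Gamma_a}(L'/|L'|)\,d\psi$. By Stokes' formula on $U$, it is at most:
$$(\psi_+^a-\psi_-^a)+\iint_U\Big|\frac{L''}{L'}\Big|$$

The integrand is bounded by $|q'/q|+\sum_x|\psi-x|^{-1}$, where $x\in\{0,-t,-1,\psi_\pm^a\}$. Each of these terms has integral $O(\sqrt t)$ over the disc.
\end{proof}

\begin{theorem}
For $m_0\leq m<n$ the moments of $\chi^s$ are those of a real probability measure $\pi_{st}^n$, with the following properties.
\begin{enumerate}
\item The only atom is $(1-t)\delta_0$.
\item The remaining part has a continuous density, supported by an interval $[K_-^1,K_+^1]$, and positive and analytic inside it.
\item This interval lies inside the corresponding interval $[K_-,K_+]$ of $\pi_{st}$, and:
$$\log\frac{K_\pm^1}{K_\pm}=-\frac{s(1-t)}{m}\,\psi_\pm\big(1+O(m^{-1/2})\big)$$
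\end{enumerate}
\end{theorem}

\begin{proof}
Let $\psi_a$ be the inverse of $Z_a:U\to\mathbb C^-$. It maps $\mathbb C^-$ into $\mathbb C^+$, and $\psi_a(Z)\sim t/Z$ at infinity. So it is the Cauchy transform of a positive measure $\varsigma$. Since $\psi_a$ is continuous up to the real axis, $\varsigma$ has the density $\im\psi_a(x)/\pi$. This is positive and analytic on $(K_-^a,K_+^a)$, and zero elsewhere.

We have $\int x^{-1}d\varsigma=-\psi_a(0)=t$. Thus $\nu_a=(1-t)\delta_0+x^{-1}\varsigma$ is a probability measure, whose moments $m_k(a)$ satisfy $\psi_a(Z)=\sum_{k\geq1}m_k(a)Z^{-k}$. So $\nu_0=\pi_{st}$, and by Theorem 5.2 we can take $\pi_{st}^n=\nu_1$.

For (3), observe that $\log K_\pm^a$ is a critical value of $L$. Its derivative in $a$ is therefore $\varepsilon(\psi_\pm^a)$, and we integrate over $[0,1]$.
\end{proof}

At $s=1,2$ the measure $\pi_{st}^n$ is the spectral measure of $\chi^s$. For $S_n^+$, for instance, we obtain the following formula. It shows that the order in Theorem 2.2 is optimal, as soon as $t$ stays away from $1$:
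$$\|\chi\|=(1+\sqrt t)^2\Big(1-\frac{1-t}{\sqrt{mn}}\big(1+O(m^{-1/2})\big)\Big)$$

\section{Total variation}

The distance between $\nu_0$ and $\nu_1$ can be found by differentiating in $a$.

\begin{theorem}
There are $c,C>0$, depending only on $s$, such that for $m_0\leq m\leq n$:
$$c\,\frac{1-t}{n}\leq d_{TV}(\pi_{st}^n,\pi_{st})\leq C\,\frac{1-t}{n}$$
At $s=1,2$ the upper bound holds for all $n\geq4$ and $1\leq m\leq n$.
\end{theorem}

\begin{proof}
At $m=n$ the two measures coincide, so let $m<n$. Lagrange inversion gives $m_k(a)=k^{-1}{\rm Res}_0\,Z_a^k$, for $k\geq1$. We differentiate, and we integrate along $\Gamma_a$ and its mirror image:
\begin{equation}\label{flow}
m_k'(a)={\rm Res}_0\,(\varepsilon Z_a^k)=\frac1\pi\int_{\Gamma_a}Z_a^k\,\im(\varepsilon\,d\psi)
\end{equation}

This holds at $k=0$ too. Let $\dot\nu_a$ be the image under $Z_a$ of the signed measure $\im(\varepsilon\,d\psi)/\pi$ on $\Gamma_a$. Compactly supported signed measures are determined by their moments, so $\nu_1-\nu_0=\int_0^1\dot\nu_a\,da$. By Theorem 5.2 and Proposition 6.1 (4):
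$$\|\dot\nu_a\|=O\Big(\frac{(1-t)\sqrt t}{m}\cdot\sqrt t\Big)=O\Big(\frac{1-t}{n}\Big)$$

For the lower bound, note that $\nu_1-\nu_0$ is supported by $[K_-,K_+]$, where $(x-1)^2=O(t)$. Its moments of order $0,1$ vanish, so \eqref{flow} gives:
$$\int(x-1)^2\,d(\nu_1-\nu_0)=t^2\varepsilon'(0)=-\frac{st(1-t)}{n}\big(1+O(m^{-1/2})\big)$$

The lower bound follows. Finally, let $s\leq2$ and $m<m_0$. The self-adjoint operator $\chi$ vanishes on $\bigwedge_{i\leq m}(1-u_{ii}^0)$, which has trace at least $1-t$. So both laws have mass at least $1-t$ at $0$, and their distance is at most $t\leq m_0^2(1-t)/n$.
\end{proof}

When the ratio $m/n$ converges, we can find the constant as well.

\begin{theorem}
Let $n\to\infty$ with $m/n\to t_0\in(0,1)$, and let $\Gamma$ be the arc $\Gamma_0$ at parameter $t_0$.
\begin{enumerate}
\item The density of $\pi_{st}^n$ converges uniformly to that of $\pi_{st_0}$.
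\item We have the following limit, which equals $(1-t_0)/\pi$ at $s=1$:
$$n\,d_{TV}(\pi_{st}^n,\pi_{st})\to\frac{s(1-t_0)}{2\pi t_0}\int_\Gamma|d(\re\psi\cdot\im\psi)|$$
\item If $m=[t_0n]$, then $d_{TV}(\pi_{st}^n,\pi_{st_0})$ has exact order $1/n$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the limiting data, the function $\im L/\im\psi$ is real analytic near the closure of $\Gamma$, with nonzero gradient on it. At the endpoints this holds because $L''\neq0$. So $\Gamma_a\to\Gamma$ in the $C^1$ sense. The limit of $Z_a$ is injective on the closure of $\Gamma$, and (1) follows from the formula $\im\psi_1(x)/(\pi x)$ for the density.

Next, $n\varepsilon\to-s(1-t_0)\psi/t_0$, and $\im(\psi\,d\psi)=d(\re\psi\cdot\im\psi)$. So the density of $n\dot\nu_a$ converges almost everywhere to a limit independent of $a$. Its $L^1$ norm converges to the norm of that limit, which is twice the number in (2). By Scheff\'e's lemma the convergence holds in $L^1$, and we integrate in $a$. At $s=1$ the arc is the semicircle of radius $\sqrt{t_0}$, and the integral is $2t_0$.

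For (3), we use \eqref{flow} for $k\geq1$, with $Z_0$ and with the derivative in $t$. Then $\varepsilon$ is replaced by $1/(t+\psi)$, which is bounded on the arcs for $t$ near $t_0$. Hence $d_{TV}(\pi_{st},\pi_{st_0})\leq C'|t-t_0|$, and the upper bound follows from Theorem 7.1. The distance in (3) is at least $c'/n-C'|t-t_0|$ by the same theorem, and at least $|t-t_0|$ because of the atoms. Together these give the lower bound.
\end{proof}

\section{Brown measures}

The Brown measure of $x$ is the probability measure with logarithmic potential $\tau(\log|z-x|)$, see \cite{bro}. Its convergence does not follow from Theorem 2.2, because small singular values must be controlled. As in \cite{gkz}, we do this by bounding a Cauchy transform on the imaginary axis.

\begin{theorem}
If $n\to\infty$ with $m/n\to t_0\in(0,1]$, then the Brown measure of $\chi$ converges weakly to that of the variable $\alpha$ of parameter $t_0$.
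\end{theorem}

\begin{proof}
Fix $z\neq0$. For $\eta>0$ we use section 4, at $d=2$, with:
$$\Theta=\Theta^{-1}=\begin{pmatrix}0&\Lambda\\\Lambda^*&0\end{pmatrix},\qquad\mathbf z=\begin{pmatrix}i\eta&z\\\bar z&i\eta\end{pmatrix},\qquad Y_0=(\Theta-g)^{-1}$$

Put $g(\eta)=({\rm id}\otimes\tau)(\mathbf z-W^*\Theta W)^{-1}$. By traciality, for some $x\in\mathbb C$:
$$g(\eta)=\begin{pmatrix}-iv&x\\\bar x&-iv\end{pmatrix},\qquad v=\eta\,\tau\big((|z-\chi|^2+\eta^2)^{-1}\big)$$

Let $\Theta_r$ be the matrix obtained from $\Theta$ by replacing $\Lambda$ by $w^r$. Then $g(\eta)$ and the $\Theta_r-g(\eta)$ are multiples of unitaries. For $R>2$, let $\mathcal D$ be the set of matrices $g$ with $\|g\|<R$ and $\|(\Theta_r-g)^{-1}\|<R$ for all $r$. We claim that if $R$ is large in terms of $z,s,t_0$, and then $n$ is large, $g(\eta)$ belongs to $\mathcal D$ for all $\eta>0$.

This holds for $\eta\geq2$, where $\|g(\eta)\|\leq1/2$. For $\eta$ very large the map $g\mapsto(\mathbf z-\Sigma(g))^{-1}$ has a fixed point near $0$, and this equals $g(\eta)$ by Proposition 4.2 (1). By analyticity, as long as $g=g(\eta)$ stays in $\mathcal D$ when $\eta$ decreases, we have:
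$$\mathbf z=g^{-1}+\Sigma(g)=g^{-1}+\frac ts\sum_r(\Theta_r-g)^{-1}+O(1/n)$$

Suppose that the boundary is reached, at some $\eta\leq2$. If $\|g\|=R$, we get $|z|\leq2/(R-1)+O(1/n)$, which is false for $R$ and $n$ large. If $\|(\Theta_r-g)^{-1}\|=R$, then $g$ is close to $\Theta_r$. So $g^{-1}$ and the other terms of the sum are bounded in terms of $s$, and we get $tR/s\leq|z|+C_s+O(1/n)$, which is false too. This proves the claim.

Thus $v\leq R$ for all $\eta>0$. Integrating in $\eta$ gives:
$$0\leq\frac12\,\tau\big(\log(|z-\chi|^2+\eta^2)\big)-\tau(\log|z-\chi|)\leq R\eta$$

For $\eta$ fixed, both $v$ and the regularized logarithm converge to the corresponding quantities for $\alpha$, by Theorem 2.2. So the same inequality holds for $\alpha$, and the logarithmic potentials converge at every $z\neq0$. The Brown measures are supported by a fixed disc, hence their potentials are bounded in $L^2_{loc}$. The convergence therefore holds in $L^1_{loc}$, and applying the Laplacian gives the theorem.
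\end{proof}

\end{document}
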